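\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ce}{\mathcal E}
\newcommand{\cg}{\mathcal G}
\newcommand{\cj}{\mathcal J}
\newcommand{\cu}{\mathcal U}
\newcommand{\cv}{\mathcal V}
\newcommand{\cw}{\mathcal W}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\K}{\mathbb K}
\newcommand{\T}{\mathbb T}
\newcommand{\Do}{\mathsf D}
\newcommand{\Rho}{\mathsf P}
\newcommand{\up}{\Upsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\head}[1]{\par\smallskip\noindent{\bf #1}}

\begin{document}
\title[Invariant theory for AG-structures]{A Short Proof of the
Gover--Slov\'ak Theorem for Quaternionic Structures and Related Geometries}
\author{Claude}
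\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Gover and Slov\'ak that the
polynomial invariant operators of almost Grassmannian and almost
quaternionic structures correspond, through the twistor-D operator, to
homomorphisms between modules of a parabolic group. It is shown that the
iterated twistor-D operators compute Taylor coefficients in the normal
coordinates of the Cartan connection. The theorem follows by evaluating an
invariant in these coordinates. Neither classical invariant theory nor any
rearrangement of covariant derivatives is required.
\end{abstract}

\maketitle

\section{Introduction}

An {\em almost Grassmannian structure}, or {\em AG-structure}, presents the
tangent bundle of a manifold $M$, or its complexification, as a product of
two spinor bundles of ranks $2\le p\le q$ with a common determinant:
$$
\ce^a=\ce_{A'}\otimes\ce^A,\qquad \wedge^p\ce_{A'}\simeq\wedge^q\ce^A .
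$$
Put $n=p+q$. The flat model is $G/P$, where $G$ is $\SL(n,\mathbb R)$, or
$\SL(n/2,\mathbb H)$ with $p,q$ even, or $\operatorname{SU}(p,p)$, and $P$ is
a parabolic subgroup stabilising a $p$-plane. Almost quaternionic structures
and four-dimensional conformal spin structures are examples. Such a geometry
has a connection $\nabla^\xi$ for each choice of scale $\xi$. An invariant
operator is a polynomial formula, in the jets of this connection and of a
field $v$, whose value does not depend on coordinates, frame or scale.

Gover and Slov\'ak \cite{GS} introduced a first order operator, the twistor-D
operator, which is invariant and can be iterated. Their main theorem
\cite[Theorem 4.4]{GS} says that invariant operators are the same thing as
$P$-homomorphisms on the module spanned by products of the iterated
twistor-D derivatives of $v$ and of the curvature. For all three real forms,
and with arbitrary torsion, we obtain the following.\\
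$\bullet$ We reprove this theorem, with the same bounds on the number of
derivatives; see Theorem \ref{main}.\\
$\bullet$ We deduce that, once the source, target and degree are fixed, a
single finite dimensional module accounts for the operators of all orders;
see Proposition \ref{bound}.

The proof in \cite{GS} rewrites the invariant in stages. Affine normal
coordinates and Weyl's invariant theory turn it into contractions of
covariant derivatives. Young symmetrisers and the Bianchi identity isolate
the symmetrised derivatives of the Rho-tensor. An induction exchanges
covariant derivatives for twistor-D operators, and a commutator formula
symmetrises these. Finally a formally normalised scale removes the remaining
Rho terms. The closest later work known to us is that of \v Cap and Slov\'ak
\cite{CSb}. For all parabolic geometries, they describe the affine invariants
of Weyl connections which transform tensorially. They too start from
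expressions in covariant derivatives of torsion and curvature.

Here the invariant is evaluated once, in a gauge supplied by the Cartan
connection. A matrix $X$ representing a tangent vector satisfies $X^2=0$ and
$\tr X=0$. As a result the iterated twistor-D operators, contracted with $X$
in every slot, are ordinary derivatives along a curve (Lemma \ref{taylor}).
The structure equation gives the Taylor series of the connection from that of
the curvature (Lemma \ref{normal}). These two lemmas replace all the stages
above.

The ingredients have a history. Normal sections of Cartan bundles, and the
frames they induce, appear in \cite{CSw,CGH}, and the case of Lemma
\ref{taylor} for parallel twistors is in \cite{CGH}. Differentiating a
structure equation radially goes back to \'E.~Cartan. Its use in Riemannian
invariant theory by Atiyah, Bott and Patodi \cite[Appendix II]{ABP} is our
model. Melnick \cite{Me} shows, by a Baker--Campbell--Hausdorff formula, that
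the derivatives of the curvature determine an analytic Cartan connection in
exponential coordinates. Reading D-operators on the Cartan bundle is the
point of view of \v Cap and Gover \cite{CG}. The closing step, from a
polynomial to a homomorphism, is the same as in \cite{GS}.

The next section fixes conventions and states the one result we quote, the
existence and uniqueness of the normal Cartan connection. Section
\ref{calc} contains the Taylor formula and Section \ref{inv} the proof of the
theorem. Section \ref{obs} draws some consequences. An appendix recalls the
standard computation of the Rho-tensor, which is used only for the easy half
of the theorem.

\section{Preliminaries}\label{prelim}

\head{Block matrices.}
As in \cite{GS}, modules and polynomials are taken over $\K=\mathbb R$ when
$G=\SL(n,\mathbb R)$, and over $\K=\mathbb C$ otherwise. All modules are
finite dimensional. Write $\K^n=\K^p\oplus\K^q$ so that the Lie algebra of
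$G$ is
$$
\fg=\fg_{-1}\oplus\fg_0\oplus\fg_1,
$$
the summands being its lower left, block diagonal and upper right parts. Then
$P=G_0\ltimes\exp\fg_1$ is the stabiliser of $\K^p$, with Lie algebra
$\fp=\fg_0\oplus\fg_1$. Over $\K$, the algebra $\fg$ and the identity matrix
span $\gl:=\gl(n,\K)$.

For $Z\in\gl$ let $Z_-$ be its lower left part and $\chi(Z)$ the trace of its
upper left block. The functional $\chi$ is real on $\fg$. For
$X\in\fg_{-1}$ and $\up\in\fg_1$ we have
\begin{equation}\label{alg}
X^2=0,\qquad \tr X=0,\qquad \chi([X,\up])=-\tr(\up X),
\end{equation}
and $\tr(\up X)$ is a non-degenerate real pairing of $\fg_1$ with $\fg_{-1}$.

\head{The Cartan connection.}
The spin frames of an AG-structure form a principal $G_0$-bundle $\cg_0$ with
a $\fg_{-1}$-valued soldering form. There is a principal $P$-bundle
$\cg\to M$, with $\cg/\exp\fg_1=\cg_0$, and a normal Cartan connection
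$\omega\in\Omega^1(\cg,\fg)$ whose $\fg_{-1}$-part is the soldering form. The
pair $(\cg,\omega)$ is unique up to isomorphism \cite{CSS,book}.

Thus $\omega$ is a $P$-equivariant parallelism which reproduces the
generators of the $P$-action. We write $Z^\sharp=\omega^{-1}(Z)$ for
$Z\in\fg$. The curvature is the equivariant function
$\kappa:\cg\to\wedge^2\fg_{-1}^*\otimes\fg$, where $\fg_{-1}\simeq\fg/\fp$,
defined by
\begin{equation}\label{structure}
d\omega(\eta,\zeta)=-[\omega(\eta),\omega(\zeta)]
+\kappa(\omega(\eta)_-,\omega(\zeta)_-).
\end{equation}
Normality means $\sum_i[Z^i,\kappa(X_i,\cdot)]=0$ for dual bases $X_i$ of
$\fg_{-1}$ and $Z^i$ of $\fg_1$. A section of the bundle $\cv$ induced by a
$P$-module $V$ is a function $v:\cg\to V$ with $v(ug)=g^{-1}v(u)$.

\head{Weights and twistors.}
The density bundle $\ce[w]$ is induced by the character
$g\mapsto\det(g|_{\K^p})^{-w}$, where the absolute value of this real
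determinant is meant if $w$ is not an integer. A {\em twistor module} $\T$ is
a $G$-submodule of a tensor product of copies of $\K^n$ and its dual. Its
twist by the character is $\T[w]$, and sections of the induced bundle are
{\em weighted twistors}. A dot denotes the untwisted action on $\T$. So a
weighted twistor $f$ satisfies
\begin{equation}\label{vertical}
Z^\sharp f+Z\cdot f=w\chi(Z)f\qquad(Z\in\fp).
\end{equation}

The bundle $\ce^{A'}$ comes from $\K^p\subset\K^n$, and $\ce_A$ from the
annihilator of $\K^p$. Their duals are weighted exterior powers of them.
Hence an irreducible weighted spinor bundle $\cv$ comes from a $P$-submodule
$V$ of some $\T[w]$, and $\exp\fg_1$ acts trivially on $V$. We fix such an
inclusion and do not distinguish $v$ from the resulting twistor, which is
called $\tilde v$ in \cite{GS}.

\head{Scales and connections.}
A local section $\sigma$ of $\cg$ projects to a spin frame. Split
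$$
\sigma^*\omega=\theta+\gamma+\rho
$$
according to the grading of $\fg$. Then $\theta$ is the soldering form in
this frame and $\gamma$ is a connection form. For a $\fg_1$-valued function
$\up$, the section $\sigma\exp\up$ gives the same frame and pulls $\omega$
back to $\Ad(e^{-\up})\sigma^*\omega+d\up$. Its first two components are
\begin{equation}\label{change}
\hat\theta=\theta,\qquad \hat\gamma=\gamma+[\theta,\up].
\end{equation}

A {\em scale} is a nowhere zero real local section $\xi$ of $\ce[1]$. We call
$\sigma$ {\em adapted} to $\xi$ if $\gamma$ makes $\xi$ parallel, that is if
\begin{equation}\label{adapted}
d(\xi\circ\sigma)=\chi(\gamma)\,\xi\circ\sigma .
\end{equation}
By (\ref{alg}) and (\ref{change}), each spin frame has exactly one adapted
lift $\sigma$. For this lift $\gamma$ is, by definition, the connection form
of $\nabla^\xi$, and $\rho$ is the Rho-tensor up to sign. The components of
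any section $f$, in the given frame and scale, are those of $f\circ\sigma$.
The three components of the curvature of $\omega$ pull back to
\begin{equation}\label{curv}
d\theta+[\gamma,\theta],\qquad R+[\theta,\rho],\qquad d\rho+[\gamma,\rho].
\end{equation}
The first is the torsion of $\nabla^\xi$, and
$R=d\gamma+\frac12[\gamma,\gamma]$ is its curvature. Normality makes $\rho$ a
universal linear function of $R$; see Appendix \ref{A}.

\section{Twistor calculus}\label{calc}

\head{The D-operators.}
The twistor-D operator takes a section $f$ with values in $\T[w]$ to a
section $D^\mu_\alpha f$ with values in $(\gl^*\otimes\T)[w]$. Write
$D_Zf=Z^\alpha_\mu D^\mu_\alpha f$ for $Z\in\gl$. In a scale, the definition
of \cite[\S3]{GS} reads
\begin{equation}\label{Dscale}
D_Zf=\nabla^\xi_Xf+(X+\rho(X))\cdot f+w\chi(Z)f,\qquad X=Z_- ,
\end{equation}
where $\theta$ identifies tangent vectors with elements of $\fg_{-1}$. The
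first two terms form the twistor connection, coupled to $\nabla^\xi$ on
densities. Along an adapted section, (\ref{vertical}) gives
$$
\nabla^\xi f=d(f\circ\sigma)+\gamma\cdot f-w\chi(\gamma)f
=\theta^\sharp f-\rho\cdot f .
$$
Using (\ref{vertical}) once more, we find
\begin{equation}\label{D}
D_Zf=Z^\sharp f+Z\cdot f\quad(Z\in\fg),\qquad D_{\rm id}f=pwf .
\end{equation}
These formulae are $P$-equivariant and involve no scale. So $D$ is invariant,
and (\ref{D}) holds on all of $\cg$.

The symmetrised iterates are $\Do_0f=f$, $\Do_1=D$,
$$
(\Do_2)^{\mu\nu}_{\alpha\beta}=\tfrac12\bigl(D^\mu_\alpha D^\nu_\beta
+D^\nu_\beta D^\mu_\alpha-\delta^\nu_\alpha D^\mu_\beta
-\delta^\mu_\beta D^\nu_\alpha\bigr),
$$
and in general $\Do_{k+1}$ is the symmetrisation of $D\Do_k$ over its $k+1$
index pairs, less correction terms. Each correction term is a multiple of
$\Do_k$ times a Kronecker delta carrying two of these $2k+2$ indices. Nothing
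more about the corrections will matter. We regard $\Do_kf$ as a $k$-linear
form on $\gl$ and put
$$
\Do^{(k)}f=(f,\Do_1f,\dots,\Do_kf).
$$
These operators apply in particular to the {\em curvature twistor} $W$, the
twistor of weight zero given by $W(Z,Z')=\kappa(Z_-,Z'_-)$, with $\kappa$
extended $\K$-linearly.

\head{Taylor series.}
Fix $u\in\cg$. For small $x\in\fg_{-1}$, let $\varphi(x)=\varphi_u(x)$ be the
point reached from $u$ by following $x^\sharp$ for unit time. Then
$\tau\mapsto\varphi(\tau x)$ is an integral curve of $x^\sharp$. Since
$\fg_{-1}$ is complementary to $\fp$, the projection of $\varphi$ to $M$ is a
diffeomorphism near $0$. We use it as a chart, the {\em normal coordinates}
at $u$. In this chart $\varphi$ is a local section of $\cg$.

Below, {\em universal} means independent of the AG-structure, of the point
$u$ and of the section being differentiated.

\begin{lemma}\label{taylor}
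For a weighted twistor $f$, the Taylor series of $f\circ\varphi$ at $0$ is
$$
e^{-x}\cdot\sum_{k\ge0}\frac1{k!}\,\Do_kf(u)(x,\dots,x).
$$
Hence the $k$-jet of $f\circ\varphi$ at $0$ is a universal linear function of
$\Do^{(k)}f(u)$.
\end{lemma}

\begin{proof}
Insert the same $X\in\fg_{-1}$ into every slot of $\Do_{k+1}f$. A Kronecker
delta produces either $\tr X$ or $X^2$, so the correction terms vanish by
(\ref{alg}). What remains is $(D_X\Do_kf)(X,\dots,X)$, which we compute by
(\ref{D}). The action of $X$ on the $k$ slots of $\Do_kf$ contributes
nothing, because $[X,X]=0$. By induction,
$$
\Do_kf(u)(X,\dots,X)=\bigl((X^\sharp+X\cdot{})^kf\bigr)(u)
=\frac{d^k}{d\tau^k}\Big|_{\tau=0}e^{\tau X}\cdot f(\varphi(\tau X)).
$$
So the sum in the statement is the Taylor series of
$e^x\cdot f(\varphi(x))$.
\end{proof}

\section{Invariant Theory}\label{inv}

\head{Invariant operators.}
Let $V$ be irreducible, as above, and let $U$ be any $P$-module. A {\em
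gauge} consists of a chart, a scale $\xi$ and a section $\sigma$ adapted to
$\xi$. An {\em invariant operator} of order at most $(\ell,m)$ takes sections
$v$ of $\cv$ to sections $I(v)$ of $\cu$, on every AG-structure of the given
type, in such a way that $I(v)\circ\sigma$ is given in every gauge by one
fixed polynomial $F$ in the components of
\begin{equation}\label{variables}
\partial^a(v\circ\sigma)\ \ (|a|\le\ell),\quad
\partial^a\gamma\ \ (|a|\le m),\quad
\partial^a\theta\ \ (1\le|a|\le m+1).
\end{equation}
Here $a$ is a multi-index. The coefficients of $F$ may be functions of the
undifferentiated $\theta$ and $\xi\circ\sigma$. The operator has {\em degree}
$s$ if $F$ is homogeneous of degree $s$ in the first group of variables. The
case $s=0$ gives the invariants of the structure itself.

This includes the coupled invariant operators of \cite{GS}. Those are written
in terms of the Christoffel symbols of $\nabla^\xi$, namely
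$$
\Gamma_i=\theta^{-1}\bigl(\partial_i\theta
+\operatorname{ad}(\gamma_i)\theta\bigr),
$$
whose $m$-jet is a polynomial of the allowed kind. If the components of $v$
are referred to the coordinate frame, then $\ell$ derivatives of $\theta$ may
enter, and $m$ is replaced by $\max(\ell-1,m)$. This is the bound in
\cite[Lemma 4.3]{GS}. Theorem \ref{main} will show that the freedom allowed
in $F$ gives no additional operators.

\head{A normal form.}
The next lemma provides the gauge in which $F$ will be evaluated.

\begin{lemma}\label{normal}
In the normal coordinates at $u\in\cg$ there are a scale $\xi$ and an adapted
section $\sigma=\varphi\exp\up$, with $\up$ valued in $\fg_1$, such that
$$
\sigma(0)=u,\qquad \xi\circ\sigma=1,\qquad \theta(0)={\rm id},
$$
and such that, for each $m$, the $(m+1)$-jets of $\theta$ and $\gamma$ at $0$
are universal polynomials in the $m$-jet of $\kappa\circ\varphi$ at $0$.
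\end{lemma}

\begin{proof}
Put $A=\varphi^*\omega$, and let $r=\sum x^i\partial_i$ be the radial vector
field. Since $\varphi(\tau x)$ is an integral curve of $x^\sharp$, we have
$A(r)=x$. By (\ref{structure}), the Lie derivative of $A$ along $r$ is
$$
\mathcal L_rA=d(A(r))+dA(r,\cdot)=dx-[x,A]+(\kappa\circ\varphi)(x,A_-).
$$
Let $A^{[k]}$ and $\kappa^{[k]}$ be the terms of the Taylor series of $A$ and
$\kappa\circ\varphi$ whose coefficients have degree $k$ in $x$. Since
$\mathcal L_rA^{[k]}=(k+1)A^{[k]}$, we obtain $A^{[0]}=dx$ and
\begin{equation}\label{rec}
(k+1)A^{[k]}=-[x,A^{[k-1]}]+\sum_{i+j=k-1}\kappa^{[i]}(x,A^{[j]}_-)
\qquad(k\ge1).
\end{equation}
So the $(m+1)$-jet of $A$ is a universal polynomial in
$\kappa^{[0]},\dots,\kappa^{[m]}$.

Let $\theta=A_-$ and let $\alpha$ be the $\fg_0$-part of $A$. Define the
scale $\xi$ and the function $\up$ by
$$
\xi\circ\varphi=1,\qquad
\tr(\up X)=\chi\bigl(\alpha(\theta^{-1}X)\bigr)\quad(X\in\fg_{-1}),
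$$
and put $\sigma=\varphi\exp\up$. Then $\xi\circ\sigma=1$. By (\ref{change}),
$\sigma$ has soldering form $\theta$ and connection form
$\gamma=\alpha+[\theta,\up]$. By (\ref{alg}), $\chi(\gamma)=0$, so
(\ref{adapted}) holds. From $A^{[0]}=dx$ we get $\theta(0)={\rm id}$ and
$\up(0)=0$, whence $\sigma(0)=u$. Finally, as $\theta(0)={\rm id}$, each jet
of $\theta^{-1}$ at $0$ is a universal polynomial in the jet of $A$ of the
same order. The same is therefore true of $\up$ and of $\gamma$.
\end{proof}

\head{The Main theorem.}
Given non-negative integers $\ell,s,m,t$ and a local section $v$ of $\cv$,
form the $P$-equivariant function
$$
\Phi(v)=(\Do^{(\ell)}v)^{\odot s}\otimes
\bigoplus_{i=0}^t(\Do^{(m)}W)^{\odot i}
$$
on $\cg$. It takes values in a fixed finite dimensional $P$-module. Following
\cite{GS}, let $\cj_o^{\ell,s,m,t}(\cv,\cw)$ be the span of the values
$\Phi(v)(u)$, over all AG-structures of the given type, all $v$ and all $u$.
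(As $\Phi$ is local, it suffices to take structures on $\mathbb R^{pq}$ and
points $u$ over the origin.) This span is a $P$-submodule, because
$g^{-1}\Phi(v)(u)=\Phi(v)(ug)$.

\begin{theorem}[Gover--Slov\'ak]\label{main}
Invariant operators $I$ of degree $s$ from $\cv$ to $\cu$ correspond to
$P$-homomorphisms
$$
I_o:\cj_o^{\ell,s,m,t}(\cv,\cw)\to U
$$
through the formula $I(v)=I_o\circ\Phi(v)$. More precisely:
\begin{itemize}
\item[(1)] If $I$ has order at most $(\ell,m)$ then, for every sufficiently
large $t$, it comes from exactly one such $I_o$.
\item[(2)] For any $\ell,m,t$, each such $I_o$ gives an invariant operator of
degree $s$, and different homomorphisms give different operators. In any
scale the operator is a universal polynomial in $v$, the torsion and
curvature of $\nabla^\xi$, and their covariant derivatives.
\end{itemize}
\end{theorem}

\begin{proof}
The values of $\Phi$ span the domain of $I_o$, so $I_o$ is determined by
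$I_o\circ\Phi$. This proves both uniqueness statements.

(1) Given $u\in\cg$, evaluate $F$ at the origin of the gauge of Lemma
\ref{normal}. The result is $I(v)(u)$, since $\sigma(0)=u$. The coefficients
of $F$ become fixed constants, since $\theta(0)={\rm id}$ and
$\xi\circ\sigma=1$. Also $v\circ\sigma=v\circ\varphi$, since $\exp\fg_1$ acts
trivially on $V$. So Lemma \ref{normal} gives
\begin{equation}\label{Q}
I(v)(u)=Q\bigl(j^\ell_0(v\circ\varphi_u),\,j^m_0(\kappa\circ\varphi_u)\bigr)
\end{equation}
for a universal polynomial $Q$, homogeneous of degree $s$ in its first
argument. Apply Lemma \ref{taylor} to $v$ and to $W$, whose restriction to
$\fg_{-1}\times\fg_{-1}$ is $\kappa$. Then (\ref{Q}) becomes a universal
polynomial in $\Do^{(\ell)}v(u)$ and $\Do^{(m)}W(u)$, homogeneous of degree
$s$ in the former. Let $t$ be at least its degree in the latter.

Homogeneous polynomials are linear maps on symmetric powers. Hence there is a
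universal linear map $I_o$ on $\cj_o^{\ell,s,m,t}(\cv,\cw)$ with
$I(v)(u)=I_o(\Phi(v)(u))$. For $g\in P$,
$$
I_o\bigl(g^{-1}\Phi(v)(u)\bigr)=I(v)(ug)=g^{-1}I_o\bigl(\Phi(v)(u)\bigr).
$$
Thus $I_o$ is equivariant on a spanning set, and so it is a
$P$-homomorphism.

(2) The function $I_o\circ\Phi(v)$ is $P$-equivariant, so it is a section of
$\cu$, and it is defined without any choice of gauge. By (\ref{curv}),
(\ref{Dscale}) and the linear formula for $\rho$ in terms of $R$, it is a
polynomial in covariant derivatives as stated, homogeneous of degree $s$ in
$v$. Writing out these derivatives in terms of $\theta$ and $\gamma$ gives a
polynomial in variables of the form (\ref{variables}).
\end{proof}

\section{Further Observations and Remarks}\label{obs}

\head{One module for all orders.}
Let $E\in\fg_0$ be the diagonal matrix with entries $q/n$ on $\K^p$ and
$-p/n$ on $\K^q$. Then $\operatorname{ad}E$ is multiplication by $j$ on
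$\fg_j$. Since $E$ commutes with $G_0$ and is diagonalisable on $\T[w]$ with
real eigenvalues, it acts on $V$ by a real scalar $\lambda$.

\begin{proposition}\label{bound}
Let $N\ge0$ be an integer such that $s\lambda+d$ is not an eigenvalue of $E$
on $U$ for any integer $d>N$. Then the space of all invariant operators of
degree $s$ from $\cv$ to $\cu$ is isomorphic to
$\operatorname{Hom}_P(\cj_o^{N,s,N,N}(\cv,\cw),U)$.
\end{proposition}

\begin{proof}
Give weight $k$ to the Taylor coefficients of degree $k$ of $v\circ\varphi$,
and weight $k+j+2\ge k+1$ to those of the $\fg_j$-part of
$\kappa\circ\varphi$. Split the polynomial in (\ref{Q}) as $Q=\sum_dQ_d$ by
total weight. For $g=\exp(\tau E)$, the equivariance of $\omega$ gives
$\varphi_{ug}(x)=\varphi_u(e^{-\tau}x)g$. Applying (\ref{Q}) at $ug$, and
using the equivariance of $v$ and $\kappa$, we get
$$
\exp(-\tau E)\,I(v)(u)=\sum_de^{-(s\lambda+d)\tau}Q_d ,
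$$
where each $Q_d$ is evaluated on the jets at $u$. Differentiate in $\tau$ and
compare exponentials. This shows that each of these values satisfies
$EQ_d=(s\lambda+d)Q_d$, and so vanishes if $d>N$. We may therefore delete the
$Q_d$ with $d>N$ from (\ref{Q}). The remaining monomials involve jets of
order at most $N$ and have at most $N$ curvature factors. The proof of
Theorem \ref{main} now applies with $\ell=m=t=N$.
\end{proof}

\head{Special structures.}
The proof chooses a gauge but never varies the geometry. It therefore applies
to operators defined only on a class of AG-structures closed under
restriction to open sets, provided the span defining $\cj_o$ is taken over
that class. Examples are the locally flat structures and the torsion-free
ones, which include the quaternionic manifolds.

\head{Other source bundles.}
Let $V$ be an arbitrary $P$-module. On sections of $\cv$ one may use the
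fundamental derivative $v\mapsto(Z\mapsto Z^\sharp v)$ of \cite{CG} in place
of $D$. Its iterates give the Taylor coefficients of $v\circ\varphi$
directly. Now $v\circ\sigma=\exp(-\up)(v\circ\varphi)$, so the $\ell$-jet of
$\up$ also enters (\ref{Q}). That jet was controlled in the proof of Lemma
\ref{normal}. Theorem \ref{main} follows as before, with $\max(\ell-1,m)$
derivatives of $W$.

\appendix
\section{The Rho-tensor}\label{A}

For completeness we recall why $\rho$ is a linear function of $R$; compare
\cite{BE,book}. By (\ref{curv}), the $\fg_0$-part of $\kappa(X,Y)$ along
$\sigma$ is $R(X,Y)+[X,\rho(Y)]-[Y,\rho(X)]$. So normality gives
$$
\sum_i[Z^i,[X_i,\rho(Y)]]-\sum_i[Z^i,[Y,\rho(X_i)]]=-\sum_i[Z^i,R(X_i,Y)].
$$
The first sum is $n\rho(Y)$, since $\fg_1$ is abelian and
$\sum_i[Z^i,X_i]=nE$. The trace pairing of the second sum with
$Y'\in\fg_{-1}$ is
$$
\sum_i\tr\bigl(Z^i(Y\rho(X_i)Y'+Y'\rho(X_i)Y)\bigr).
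$$
Write $\rho(Y)^{B'}_B=-\Rho^{A'B'}_{AB}Y^A_{A'}$. The equation then says that
$$
n\Rho^{A'B'}_{AB}-\Rho^{B'A'}_{AB}-\Rho^{A'B'}_{BA}
$$
is a contraction of $R$. The two index transpositions are commuting
involutions, so the operator applied to $\Rho$ has eigenvalues among $n-2$,
$n$ and $n+2$. As $n\ge4$, it is invertible.

\end{document}
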